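# Local presentations of type $A$ web algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal K_L$ be the algebra of $\mathfrak{sl}_n$ webs on $L$ strands, which centralizes $U_q(\mathfrak{sl}_n)$ on the $L$-th tensor power of the sum of all fundamental representations. For $n=3$, Gainutdinov, Jacobsen and Li found local generators and conjectured that there are defining relations supported on at most six strands. We show that for every $n\ge3$ the algebra is generated over $\mathbb Z[q^{\pm1}]$ by explicit webs on at most three strands. We then show that it is defined by its relations on four consecutive strands, together with commutation relations. This holds for formal $q$, and for complex $q$ unless $q^2$ has order $n-1$ or $n/2$. The conjecture follows with five strands in place of six, and we prove that five is optimal.

## 1 Introduction

Let $V$ be a module over a quantum group. A first fundamental theorem for $V$ gives generators of $\mathrm{End}(V^{\otimes L})$, and a second one gives defining relations. For the vector representation of $U_q(\mathfrak{sl}_2)$ the answer is the Temperley–Lieb algebra. Its generators occupy two strands, and its relations, apart from distant commutation, occupy three. For the vector representation of $U_q(\mathfrak{sl}_n)$, a relation on $n+1$ strands is needed.

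We consider $V=V_1\oplus\dots\oplus V_{n-1}$, the sum of the fundamental representations of $U_q(\mathfrak{sl}_n)$, for $n\ge3$. Its intertwiners are described by webs [Ku, CKM], which are defined over $R=\mathbb Z[q^{\pm1}]$. For a nonzero commutative $R$-algebra $\Bbbk$, let $\mathcal K_L$ be the $\Bbbk$-algebra of webs from $V^{\otimes L}$ to itself (Section 2.1). Over $\mathbb C(q)$ it is $\mathrm{End}_{U_q(\mathfrak{sl}_n)}(V^{\otimes L})$.

Gainutdinov, Jacobsen and Li [GJL] treat $n=3$, where the labels $1,2$ are written $+,-$. For formal $q$, and for complex $q$ with $[2][3]\neq0$, they prove that $\mathcal K_L$ is generated by the translates of

$$\mathrm{id}_{s_1s_2},\qquad I^\pm,\qquad H^\pm,\qquad X^\pm. \tag{1.1}$$

Here $I^\pm$ merges two equally oriented strands and splits them again, and $H^\pm$ is the H-shaped web exchanging two opposite signs. The web $X^\pm:(\mp,\mp,\mp)\to(\pm,\pm,\pm)$ is a split placed beside a merge. Their second fundamental theorem consists of Kuperberg's rules for reducing graphs, and leaves open the relations between words in (1.1). They conjecture [GJL, §1.2] that relations supported on at most six strand positions suffice, and they ask for generators when $n>3$.

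### 1.1 Main results

A *split* is a trivalent vertex $Y:V_c\to V_a\otimes V_b$, and a *merge* $\bar Y$ is a vertex in the opposite direction. Their *type* is $a+b-c\in\{0,n\}$.

**Theorem 1.1 (First fundamental theorem).** *Let $n\ge3$ and $L\ge2$.*

*(a) Over every $\Bbbk$, the algebra $\mathcal K_L$ is generated by the webs on two consecutive strands and the webs $Y\otimes\bar Y$ on three consecutive strands, with $Y$ and $\bar Y$ of different types.*

*(b) If $n\ge4$ and $[n-1]!$ is invertible, the two-strand webs suffice.*

For the relations we assume the following.

**(H)** For each $0<c<n$, the quantum binomials ${c\brack t}$ $(0<t<c)$ and ${n-c\brack t}$ $(0<t<n-c)$ together generate the unit ideal of $\Bbbk$.

**Theorem 1.2 (Second fundamental theorem).** *Assume (H) and $L\ge4$. Take the translates of any two- and three-strand elements that generate $\mathcal K_2$ and $\mathcal K_3$, for instance those of Theorem 1.1. The following are defining relations for $\mathcal K_L$.*

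- *(R1) The relations of $\mathcal K_4$, among the generators supported on any four consecutive strands.*
- *(R2) A two-strand generator commutes with every generator of disjoint support.*

For $n=3$, condition (H) says that $[2]$ is invertible, and we can be more precise.

**Theorem 1.3.** *Let $n=3$ and $L\ge2$.*

*(a) The webs (1.1) generate $\mathcal K_L$ if and only if $[2]$ is invertible. Together with the two cup-cap webs between $(+,-)$ and $(-,+)$, they generate it over every $\Bbbk$.*

*(b) Let $[2]$ be invertible. The generators (1.1) admit defining relations supported on at most five positions. For $L\ge5$, four positions do not suffice. For $L\ge4$, the relations on three consecutive strands do not suffice, even together with commutation of all generators of disjoint support.*

Theorem 5.1 lists explicitly the four-strand relations needed for $n=3$.

We briefly place these results among earlier ones. The presentation of the web *category* is due to Cautis, Kamnitzer and Morrison [CKM], and over $R$ to Elias [El]. Its relations change the number of strands, so it does not present $\mathcal K_L$. We first present a larger algebra in which sites may be vacant (Proposition 2.1). That step follows the method of Doty and Giaquinto [DG] for generalized $q$-Schur algebras, and its basis is a variant of Elias's double ladders. The main work is to remove the vacant sites. For this we use Jones's basic construction [Jo] and one-sided inverses. East [Ea] uses the latter in the opposite direction, to present a category from its endomorphism monoids. Local presentations are also known for spin chains built from fusion categories [Ik, §4.1], where there are finitely many simple objects and the range depends on the depth of the generating object.

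**Specializations.** For $q\in\mathbb C^\times$ and $c\ge2$, all ${c\brack t}$ with $0<t<c$ vanish only if $q^2$ has order $c$. Indeed, if $[c]=0$ then the order $o$ of $q^2$ divides $c$, and ${c\brack o}=\pm c/o$. Hence (H) holds unless $q^2$ has order $n-1$ or $n/2$.

### 1.2 Outlook

We do not determine the relations of $\mathcal K_L$ when (H) fails. We also leave open whether three strands suffice in (R1) when $n\ge4$.

### 1.3 Notation

We write $W_a^b$ for the module of webs $V^{\otimes a}\to V^{\otimes b}$, so that $\mathcal K_L=W_L^L$. The symbol $f_i$ denotes $f$ placed from strand $i$ onwards, with identities elsewhere. Unless stated otherwise, $\mathcal K_m$ acts on the first $m$ strands. Products of sets of morphisms denote linear spans, and $\doteq$ is equality up to a unit of $R$.

## 2 Ladders with vacant sites

### 2.1 The web category

For $0\le a\le n$, let $V_a$ be the $a$-th quantum exterior power of the vector representation, and put $Z=\bigoplus_{a=0}^nV_a$. The module $V_0$ is the monoidal unit. The *tag* $\tau:V_0\to V_n$ is the isomorphism sending $1$ to the top wedge. A word $\mathbf a\in\{0,\dots,n\}^L$ determines a summand $V_{\mathbf a}$ of $Z^{\otimes L}$, with projection $1_{\mathbf a}$. A site is *vacant* if its label is $0$ or $n$, and *occupied* otherwise. A word without vacancies is *full*.

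By quantum skew Howe duality [CKM, §§4–5], $U_q(\mathfrak{gl}_L)$ acts on $Z^{\otimes L}$ by intertwiners, with weight spaces $V_{\mathbf a}$, and

$$Z^{\otimes L}\cong\bigoplus_{n\ge\mu_1\ge\dots\ge\mu_L\ge0}L_q(\omega_{\mu_1}+\dots+\omega_{\mu_L})\otimes M(\mu). \tag{2.1}$$

Here $\omega_0=\omega_n=0$, and $L_q(\cdot)$ and $M(\cdot)$ are the irreducible modules of $U_q(\mathfrak{sl}_n)$ and $U_q(\mathfrak{gl}_L)$.

The divided powers act by *rungs*: $F_i^{(k)}$ moves $k$ units from site $i$ to site $i+1$, and $E_i^{(k)}$ moves them back. A rung is a comultiplication followed by a multiplication in the exterior algebra. It acts on these two sites only, and has matrix entries in $R$. A rung moving a whole label onto a site labelled $0$ is the identity map.

The web category is the $R$-linear monoidal category generated by the rungs and $\tau^{\pm1}$, with direct sums adjoined and scalars extended to $\Bbbk$. Over $R$ we have $\mathrm{End}(V_a)=R$. For $n=3$ it is the span of Kuperberg's webs, since the vertices, cups and caps agree up to units. In this category set

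$$\mathcal K_L=\mathrm{End}(V^{\otimes L}),\qquad \mathcal D_L=\mathrm{End}(Z^{\otimes L}).$$

We use $\tau$ to erase vacant sites. Thus every block of $\mathcal D_L$ is a block of some $W_a^b$.

### 2.2 The integral quantum group

Let $U^+$ and $U^-$ be Lusztig's $R$-forms, generated by the $E_i^{(k)}$ and the $F_i^{(k)}$ respectively. A star stands for an arbitrary divided power. We use four facts.

**(U1)** $E_i^*$ and $F_j^*$ commute for $i\ne j$. On each weight space, $E_i^{(a)}F_i^{(b)}$ is an $R$-combination of the $F_i^{(b-t)}E_i^{(a-t)}$ with $t\ge0$, and conversely [Lu, 23.1.3].

**(U2)** Lusztig's operator $T_i$, which we call a *crossing*, is invertible and exchanges the labels of sites $i$ and $i+1$. On each word, $T_i^{\pm1}$ is an $R$-combination of products of $E_i^*$ and $F_i^*$. If the two labels are equal, then $T_i=\sum_t\gamma_tE_i^{(t)}F_i^{(t)}$ with units $\gamma_t$ [CKM, §6.1]. For $|i-j|=1$ and $G\in\{E,F\}$,

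$$T_iT_jG_i^{(k)}=G_j^{(k)}T_iT_j, \tag{2.2}$$

$$G_i^{(a)}G_j^{(b)}=\sum_{t=0}^{\min(a,b)}\gamma'_t\,G_j^{(b-t)}\,\bigl(T_iG_j^{(t)}T_i^{-1}\bigr)\,G_i^{(a-t)} \tag{2.3}$$

with units $\gamma'_t$, and likewise with $T$ replaced by $T^{-1}$ [Lu, §§39.2, 42.1].

**(U3)** For dominant $\mu$, the quotient of $U^-$ by the left ideal generated by the $F_i^{(k)}$ with $k>\mu_i-\mu_{i+1}$ has a homogeneous $R$-basis of size $\dim M(\mu)$ [Lu, 14.3.2, 14.4.11].

**(U4)** $U^-$ is defined by its relations involving at most two indices. It is spanned by monomials with at most one factor $F_{L-1}^*$. The same holds for $U^+$ (Appendix A).

The form of (U1) and (U2) is preserved by three symmetries, each exchanging $E$ and $F$: reversing the sites, replacing every label $a$ by $n-a$, and reversing products.

### 2.3 A presentation of $\mathcal D_L$

The *shape* of a word is the weakly decreasing list $\lambda$ of its occupied labels. If $\lambda$ has length $\ell$, its *height* is the pair $(\ell,\sum_i\lambda_i(n-\lambda_i))$, ordered lexicographically. Put

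$$\mu^j=(n^j,\lambda,0^{L-\ell-j}),\qquad 0\le j\le L-\ell.$$

Let $\sigma$ send a word $(\mathbf b,0)$ to $(n,\mathbf b)$, by moving the zero to the first site with rungs and applying $\tau_1$. Let $\sigma^{-1}$ be the reverse operation. Like the $\tau_i^{\pm1}$, these are extended by zero to other words. For each shape consider the elements

$$\xi=u\,\sigma^j1_{\mu^0},\qquad \eta=1_{\mu^0}\sigma^{-l}u'.$$

Here $u\in U^-$ runs over homogeneous lifts of the basis (U3) for $\mu^j$. The element $u'\in U^+$ runs over those for $\mu^l$, with products reversed and $F$ replaced by $E$.

**Proposition 2.1.** *The algebra $\mathcal D_L$ is generated by the rungs, the $\tau_i^{\pm1}$ and the label projections of single sites. It is defined by their relations on at most three consecutive sites, and by commutation of generators with disjoint supports.*

*Modulo the ideal generated by the words of smaller height, the $\xi$ span $\mathcal D_L1_{\mu^0}$ and the $\eta$ span $1_{\mu^0}\mathcal D_L$. The products $\xi\eta$, over all shapes, form a basis of $\mathcal D_L$.*

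*Proof.* We may take $\Bbbk=R$. Let $\widetilde{\mathcal D}_L$ be the algebra with the stated presentation. By (U4) it receives maps from $U^\pm$, and (U1) holds in it. Its relations give

$$\sigma G_i^{(k)}=G_{i+1}^{(k)}\sigma\qquad(i\le L-2). \tag{2.4}$$

The element $\tau_1^{\pm1}$ is obtained from $\sigma^{\pm1}$ by moving the zero, and $\tau_{i+1}\doteq T_i\tau_iT_i^{-1}$ on each word. So the rungs, the projections and $\sigma^{\pm1}$ generate. Crossings and tags make all words of one shape isomorphic.

*Spanning.* Fix $\lambda$. Let $\Delta$ be $\widetilde{\mathcal D}_L1_{\mu^0}$ modulo the ideal of lower words, and let $v_j=\sigma^j1_{\mu^0}\in\Delta$. A rung that increases the absolute difference of two labels either vanishes or lowers the height. Hence $v_j$ is killed by $E_i^{(k)}$ for $k>0$, and by $F_i^{(k)}$ for $k>\mu^j_i-\mu^j_{i+1}$. By (U1) and (U3), the submodule $\sum_jU^-v_j$ is stable under rungs and is spanned by the $\xi$.

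Suppose $u\in U^-$ is a monomial and $\sigma uv_j\neq0$. Then $uv_j$ has last label $0$, so $u$ does not involve $F_{L-1}$, and $j<L-\ell$. By (2.4), $\sigma uv_j\in U^-v_{j+1}$. Similarly, if $\sigma^{-1}uv_j\neq0$, then $u$ does not involve $F_1$, $j>0$, and $\sigma^{-1}uv_j\in U^-v_{j-1}$. Thus the $\xi$ span $\Delta$. The argument for the $\eta$ is symmetric. By induction on height, the ideal generated by the words up to any given height is spanned by the corresponding $\xi\eta$.

*Independence.* There are $\sum_\lambda(\sum_j\dim M(\mu^j))^2$ products. By (2.1), this is the dimension of the centralizer of $U_q(\mathfrak{sl}_n)$ on $Z^{\otimes L}$. Over $\mathbb C(q)$, the rungs and projections give every block $\mathrm{End}\,M(\mu)$. The elements $\sigma^{\pm1}$ give nonzero maps between $M(\mu^j)$ and $M(\mu^{j+1})$. So the products span the centralizer and are independent. In particular $\widetilde{\mathcal D}_L\to\mathcal D_L$ is injective.

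*Surjectivity.* Since rungs move zeros freely, any web in $\mathcal D_L$ comes from some $\widetilde{\mathcal D}_{L'}$ once $L'-L$ zeros are appended to its source and target. In a basis element between two such words, $u$ and $u'$ involve no index $\ge L$, and $\mu^j,\mu^l$ end in $L'-L$ zeros. The middle factor $\sigma^{j-l}$ merely inserts or removes tags. That basis element therefore comes from $\widetilde{\mathcal D}_L$. ∎

The *degree* of a morphism $V_{\mathbf a}\to V_{\mathbf b}$ is $(\sum b_i-\sum a_i)/n$. Let $\mathcal U_m$ be generated by the rungs and projections on the first $m$ sites. Since $\xi\eta$ has degree $j-l$, we obtain the following.

**Corollary 2.2.** *Elements of $\mathcal D_L$ of degree $0$ lie in $\mathcal U_L$, and those of degree $\pm1$ lie in $\mathcal U_L\tau_L^{\pm1}\mathcal U_L$. Those of any other degree factor through words with at least two vacancies.*

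### 2.4 Vertices, sliding and folding

Let $a,b,c$ be occupied labels with $a+b-c=\epsilon\in\{0,n\}$. By Corollary 2.2 and (U1), $\mathrm{Hom}(V_c,V_a\otimes V_b)$ is free of rank one. It is generated by the rung from $(c,\epsilon)$ to $(a,b)$, and also by the rung from $(\epsilon,c)$. This generator is the split. Merges, cups $V_0\to V_b\otimes V_{n-b}$ and caps are described in the same way. In particular, crossing the two legs of any of these gives another one, up to a unit. The digons are

$$E^{(t)}F^{(t)}1_{(c,0)}={c\brack t}1_{(c,0)},\qquad E^{(t)}F^{(t)}1_{(n,c)}={n-c\brack t}1_{(n,c)}. \tag{2.5}$$

A crossing with a vacant site is a unit times the identity. So by (2.2), a strand *slides* across any web at the cost of a unit. For example, $T_1T_2Y_1\doteq Y_2T$ and $T_2T_1Y_2\doteq Y_1T$.

The rung $(a,n)\to(n,a)$ is invertible, and it is a zigzag made of a cup and a cap. After rescaling by units and summing over labels, we get $\cup\in W_0^2$ and $\cap\in W_2^0$ satisfying the zigzag identities. Hence *folding*, $f\mapsto(f\otimes1)\cup_{a+1}$, is a bijection $W_{a+1}^{b-1}\to W_a^b$, and similarly with $\cap$. Putting $e=\cup\cap$, we have

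$$W_{L-2}^L\,W_L^{L-2}=\mathcal K_{L-1}\,e_{L-1}\,\mathcal K_{L-1}. \tag{2.6}$$

## 3 Generators of $\mathcal K_L$

Let $\mathcal T_L\subset\mathcal K_L$ be the subalgebra generated by the two-strand webs. A rung between full words is called *full*.

### 3.1 Some local identities

**Lemma 3.1.** *$\mathcal K_2$ is generated by the projections, the full rungs, $T^{\pm1}$ and $W_1^2W_2^1$.*

*Proof.* Basis elements whose shape has length $2$ are combinations of products of full rungs. Those of length $1$ lie in $W_1^2W_2^1$. There remain the cup-caps $E^{(b)}F^{(a)}1_{(a,n-a)}$. Using $T$, we may assume $a,b\le n/2$. If $a+b<n$, then (U1) rewrites the cup-cap through the full words $(a+b-t,n-a-b+t)$, $0\le t\le\min(a,b)$. If $a=b=n/2$, the cup-cap is the last term in the expansion of $T$ in (U2), and all other terms involve only full rungs. ∎

The next lemma moves a split past a two-strand web. For $n=3$ its main case is the identity $Y_1H=I_1Y_2$ of [GJL, §5.2].

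**Lemma 3.2.** *Let $N=\sum_Y(\mathcal T_3Y_1+\mathcal T_3Y_2)+W_1^3W_2^1$, where $Y$ runs over the splits. Then $N\mathcal K_2\subset N$.*

*Proof.* We must show that $Y_if\in N$ for each generator $f$ in Lemma 3.1. For $T^{\pm1}$ this is sliding, so only the full rungs need an argument. By symmetry, assume that $i=1$ and that $Y$ has type $0$. Write $Y_1=E_1^{(a)}$, acting on three sites whose first label is $0$. Let $(0,c,d)$ be the source of $f$.

If $f=F_2^{(k)}$, it commutes with $E_1^{(a)}$. The new intermediate word $(a,c-a,d)$ is full, so the product lies in $N$.

If $f=E_2^{(k)}$, the target is the full word $(a,b,d-k)$, where $b=c+k-a$. Put $c'=c-a+t$. The $t$-th term of (2.3) follows the route

$$(0,c,d)\to(a-t,c',d)\to(a,c',d-t)\to(a,b,d-k).$$

There are three cases for a nonzero term.

- If $t<a$ and $c'>0$, it is a split followed by an element of $\mathcal T_3$.
- If $t=a$, then $T_1^{-1}$ moves the zero to the middle, and $E_2^{(a)}$ splits $d$. The remaining factors lie in $\mathcal T_3$.
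- If $c'=0$, it is, up to a unit, the rung $(c,d)\to(a,d-t)$ followed by the split $d-t\to(b,d-k)$. This equals $F_2^{(d-k)}E_1^{(t)}1_{(c,d,0)}$ up to a unit. Commuting the two factors gives a split of $d$ followed by a full rung. ∎

**Lemma 3.3.** *If $Y$ and $\bar Y$ have the same type, then $Y\otimes\bar Y\in\mathcal T_3$.*

*Proof.* By symmetry let the type be $0$, with $Y:c\to(c-k,k)$ and $\bar Y:(a,b)\to a+b$. Using crossings, assume $k\le c/2$ and $a\le b$, so that $a+k\le n-1$. Now $Y\otimes\bar Y\doteq F_1^{(k)}F_2^{(a)}1_{(c,a,b)}$. The $t$-th term of (2.3) passes through the words $(c-k+t,a+k-t,b)$ and $(c-k,a+k-t,b+t)$ and permutations of them. All of these are full. ∎

### 3.2 Proof of Theorem 1.1

(a) Let $\mathcal K'_L$ be the subalgebra generated by the stated webs. We argue by induction, the case $L=2$ being trivial. By (2.6) and induction, $\mathcal K_L'$ contains everything that factors through $V^{\otimes(L-2)}$. By Lemma 3.3 and sliding, it contains every $Y_i\bar Y_j$.

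By Proposition 2.1, $\mathcal K_L$ is spanned by products of rungs and tags on $L$ sites. Cut such a product at every full word. Each piece is a full rung, or factors through $V^{\otimes(L-2)}$, or has the form $Y_iz\bar Y_j$ with $z\in\mathcal K_{L-1}$. In the last case we may take $z$ to be a product of generators.

If one of these generators is a web $Y\otimes\bar Y$, the piece factors through $V^{\otimes(L-2)}$. Otherwise $z\in\mathcal T_{L-1}$, and repeated use of Lemma 3.2 gives

$$Y_iz\in\sum_{Y',k}\mathcal T_LY'_k+W_{L-2}^LW_{L-1}^{L-2}.$$

In both cases the piece lies in $\mathcal K'_L$.

(b) Let $Y$ have source $V_c$, and let $\bar Y$ have target $V_d$. Suppose that $2\le d\le n-2$. By (2.5) with $t=1$, the identity of $V_d$ is a multiple of a digon $\bar Y'Y'$ of the same type as $Y$. So $Y\otimes\bar Y$ is a multiple of $(Y\otimes\bar Y')(1\otimes Y'\bar Y)$, which lies in $\mathcal T_3$ by Lemma 3.3. The case $2\le c\le n-2$ is symmetric. If $c=d\in\{1,n-1\}$, the two types necessarily agree.

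There remains $\{c,d\}=\{1,n-1\}$. On the word $(n-1,1)$ we have $EF=[n-2]+FE$ and $(FE)^2=[n]FE$. Both $[n-2]$ and $[n-2]+[n]=[2][n-1]$ are invertible, so $EF$ is invertible. Thus $1_{(c,d)}$ factors through the word $(n-2,2)$. Lemma 3.2 and its reversed version give

$$Y_1\bar Y_2\in\sum\mathcal T_3\,Y'_k\,1_{(n-2,2)}\,\bar Y'_l\,\mathcal T_3+W_1^3W_3^1.$$

The first terms lie in $\mathcal T_3$ by the previous paragraph and sliding. The last does by (2.6). ∎

## 4 Defining relations of $\mathcal K_L$

### 4.1 Plan of the proof

Assume (H). By (2.5) there are $s\in W_1^2$ and $r\in W_2^1$ with $rs=1$. Put $p=sr$. For $1\le a\le b$, the object $V^{\otimes a}$ is then a retract of $V^{\otimes b}$. Also, by folding, every element of $W_0^m$ with $m\ge1$ factors through $\cup$. So (2.6) gives

$$W_c^m\,W_m^c\subset\mathcal K_{m-1}e_{m-1}\mathcal K_{m-1}\qquad(m\ge4,\ 0\le c\le m-2). \tag{4.1}$$

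Let $\mathcal B$ be the algebra defined by (R1) and (R2), and let $\Psi:\mathcal B\to\mathcal K_L$ be the natural map. It is onto by Theorem 1.1. By (R1), each $f\in\mathcal K_m$ with $m\le4$ has a well-defined lift $[f]_i\in\mathcal B$ on the strands $i,\dots,i+m-1$. Let $\mathcal J$ be the ideal generated by $[e]_{L-1}$. It contains every $[e]_i$, because $e_ie_{i+1}e_i=e_i$.

**Proposition 4.1.** *If $L\ge5$ and Theorem 1.2 holds for $L-1$, then $\Psi$ is injective on $\mathcal J$.*

**Proposition 4.2.** $\ker\Psi\subset\mathcal J$.

*Proof of Theorem 1.2.* The case $L=4$ holds by definition. The two propositions give the induction step. ∎

### 4.2 The ideal $\mathcal J$

**Lemma 4.3.** *For $m\ge4$, we have $\mathcal K_m=\mathcal K_{m-1}\,(\mathcal K_3)_{m-2}\,\mathcal K_{m-1}$.*

*Proof.* We first work in $\mathcal D_m$, between fixed words. By (U1) and (U4),

$$\mathcal U_m=\mathcal U_{m-1}F_{m-1}^*\,\mathcal U_{m-1}\,E_{m-1}^*\mathcal U_{m-1}.$$

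Write the middle factor with its $E$'s to the left of its $F$'s, and commute both outwards. This gives

$$\mathcal U_m=\mathcal U_{m-1}F^*_{m-1}E^*_{m-1}\mathcal U_{m-1}. \tag{4.2}$$

Next consider $\mathcal U_m\tau_m\mathcal U_m$. The target of the right factor has last label $0$. Written in $U^-U^+$, this factor cannot involve $F_{m-1}$. The source of the left factor has last label $n$. Written in $U^+U^-$, it cannot involve $F_{m-1}$ either. So both lie in $\mathcal U_{m-1}E_{m-1}^*\mathcal U_{m-1}$. Apply (4.2), for $m-1$, to the part between the two factors $E_{m-1}^*$, and commute $\mathcal U_{m-2}$ outwards. We get

$$\mathcal U_m\tau_m\mathcal U_m\subset\mathcal U_{m-1}\,\bigl(E_{m-1}^*\tau_mF_{m-2}^*E_{m-2}^*E_{m-1}^*\bigr)\,\mathcal U_{m-1}. \tag{4.3}$$

The case of $\tau_m^{-1}$ is symmetric.

By Corollary 2.2 and (4.1), it remains to treat a product $u\kappa v$ as in (4.2) or (4.3), with $u,v\in\mathcal U_{m-1}$, which runs between full words and never has two vacancies. The last site is occupied in the source and the target of $\kappa$.

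Suppose the first $m-3$ sites are occupied there. If one of the sites $m-2,m-1$ is vacant in the source of $\kappa$, insert $1=rs$ on the other. Absorb $s$ into $v$ and $r$ into $\kappa$. Treat the target likewise. Then $u,v\in\mathcal K_{m-1}$ and $\kappa\in\mathcal K_3$.

Otherwise the unique vacancy is among the first $m-3$ sites. This excludes (4.3), so $\kappa\in\mathcal K_2$. There are $m-3\ge1$ strands passing beside $\kappa$. Insert $rs$ on one of them, and absorb $r$ into $u$ and $s$ into $v$. ∎

**Lemma 4.4.** *For $2\le m\le L$, composition $W_m^L\otimes_{\mathcal K_m}W_L^m\to\mathcal K_L$ is injective.*

*Proof.* Let $\mathbf a$ be a full word of length between $1$ and $m$. Since $V_{\mathbf a}$ is a retract of $V^{\otimes m}$, a pair $u:V_{\mathbf a}\to V^{\otimes L}$, $v:V^{\otimes L}\to V_{\mathbf a}$ defines a tensor $u\otimes v$. We have $uf\otimes v=u\otimes fv$ for every morphism $f$ between such words. By Proposition 2.1 and induction on height, the tensor product is spanned by two families:

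- the $\xi\otimes\eta$ with full outer words and shape of length between $1$ and $m$;
- the $u\otimes v$ in which $u$ or $v$ factors through $V_0$.

By folding, every $w\in W_0^L$ equals $\tilde w\cup$, where $\tilde w\in W_2^L$ depends linearly on $w$. Similarly, $w'=\cap\tilde w'$ for $w'\in W_L^0$. If $v=tw'$, then $u\otimes v=(ut\cap)\otimes\tilde w'$. So in the second family we may assume that $u=wc$ with $w\in W_0^L$. Then $u\otimes v=\tilde w\otimes(\cup\, cv)$. Hence the second family lies in the span of the $\tilde\xi\otimes(\cup\,\eta)$ of empty shape.

We have found a spanning set whose members map to distinct basis elements $\xi\eta$. ∎

*Proof of Proposition 4.1.* By hypothesis, the generators on the first $L-1$ strands give a homomorphism $\mathcal K_{L-1}\to\mathcal B$. Call its image $\mathcal Q$. Sliding shows that the two copies of $\mathcal K_3$ in $\mathcal K_4$ are conjugate by crossings. So $\mathcal B$ is generated by $\mathcal Q$ and the $[g]_{L-1}$ with $g\in\mathcal K_2$.

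By Lemma 4.3, $\mathcal Q$ is spanned by products $u[\kappa]_{L-3}v$, with $\kappa\in\mathcal K_3$ and $u,v$ in the image of $\mathcal K_{L-2}$. By (R2),

$$[g]_{L-1}\,u[\kappa]_{L-3}v\,[e]_{L-1}=u\,\bigl([g]_{L-1}[\kappa]_{L-3}[e]_{L-1}\bigr)\,v.$$

Folding gives $\mathcal K_4e_3=\mathcal K_3e_3$. By (R1), the middle factor is therefore $[\kappa']_{L-3}[e]_{L-1}$ for some $\kappa'\in\mathcal K_3$. Thus $\mathcal Q[e]_{L-1}$ is a left ideal. Symmetrically, $[e]_{L-1}\mathcal Q$ is a right ideal.

Hence $\mathcal J=\mathcal Q[e]_{L-1}\mathcal Q$, which is a quotient of $\mathcal K_{L-1}\otimes_{\mathcal K_{L-2}}\mathcal K_{L-1}$. Folding identifies the composite map from this tensor product to $\mathcal K_L$ with the injection of Lemma 4.4 for $m=L-2$. ∎

### 4.3 Proof of Proposition 4.2

We work in $\bar{\mathcal B}=\mathcal B/\mathcal J$. The idea is to imitate a vacant site by doubling some strand with $s$, and then to apply Proposition 2.1.

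*Step 1: moving the doubled strand.* Extending $f$ by identities to four strands and using (4.1), we get

$$[f]_i=0\quad\text{if }f\in\mathcal K_m,\ m\le4,\text{ factors through at most }m-2\text{ strands}. \tag{4.4}$$

Put $x_{kk}=[p]_k$, $x_{k,k+1}=[s\otimes r]_k$ and $x_{k+1,k}=[r\otimes s]_k$. For $1\le j,k\le L-1$, define $x_{jk}$ by multiplying these along the interval between $j$ and $k$. The three-strand relations give $x_{k,k\pm1}x_{k\pm1,k}=x_{kk}$, and hence $x_{jk}x_{kl}=x_{jl}$. Moreover,

$$[p]_k[p]_l=0\qquad(l\ge k+2). \tag{4.5}$$

For $l=k+2$ this is (4.4). In general $[p]_k=x_{k,l-2}[p]_{l-2}x_{l-2,k}$, and $x_{l-2,k}$ commutes with $[p]_l$ by (R2).

*Step 2: lifting local morphisms.* Consider a morphism $1^{\otimes i}\otimes f\otimes1^{\otimes j}$, where $f\in W_a^b$ and $1\le a,b\le3$. Suppose its source and its target each have $L$ or $L-1$ strands. Choose $1\le k\le b$ and $1\le l\le a$, and set

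$$\langle f\rangle=x_{1,i+k}\,[s_kfr_l]_{i+1}\,x_{i+l,1}.$$

Here $x_{1,i+k}$ and $s_k$ are omitted if the target has $L$ strands. Likewise $r_l$ and $x_{i+l,1}$ are omitted if the source has $L$ strands. The bracket occupies at most four strands.

The relations on those strands show that $\langle f\rangle$ does not depend on $k$ and $l$; for example, $(s_{k+1}r_k)s_k=s_{k+1}$. They also show that $\langle f\rangle\langle f'\rangle=\langle ff'\rangle$ for composable morphisms with the same $i$ and $j$. Identities lift to $1$ on $L$ strands and to $x_{11}$ on $L-1$ strands. Absorbing a neighbouring identity strand into $f$ does not change $\langle f\rangle$.

Let $g\in\mathcal K_2$ act on strands $j,j+1$ out of $L-1$. Then

$$\langle g\rangle=x_{1k}[g]_jx_{k1}\quad(k\ge j+2),\qquad\langle g\rangle=x_{1k}[g]_{j+1}x_{k1}\quad(k\le j-1). \tag{4.6}$$

For $k=j+2$ or $k=j-1$, absorb strand $k$ into $g$ and double that strand. The other cases follow by (R2).

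*Step 3: a representation of $\mathcal D_L$.* A *pattern* records, for each of the $L$ sites, whether it has label $0$, has label $n$, or is occupied. Put $\varepsilon_\alpha=1$ for the full pattern, and $\varepsilon_\alpha=x_{11}$ for patterns with one vacancy. Form the matrix algebra

$$\mathcal M=\bigoplus_{\alpha,\beta}\varepsilon_\beta\,\bar{\mathcal B}\,\varepsilon_\alpha,$$

indexed by the patterns with at most one vacancy.

Let $f\in\mathcal D_2$ or $\mathcal D_3$ act on an interval of sites. Define $\Theta(f)\in\mathcal M$ as follows. Its $(\beta,\alpha)$ entry is zero unless $\alpha$ and $\beta$ agree outside the interval. Otherwise it is the lift $\langle\cdot\rangle$ of the corresponding block of $f$, with vacant sites erased.

By Step 2, $\Theta$ is unital and is compatible with inclusion of intervals. It is also multiplicative on each interval, since the terms passing through two or more vacancies lift to zero by (4.4).

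To apply Proposition 2.1, it remains to check that $\Theta(f)$ and $\Theta(g)$ commute when $f$ and $g$ act on disjoint two-site intervals. Indeed, any two generators with disjoint supports lie either in such a pair of intervals or in one three-site interval. Take blocks $f\in W_a^{a'}$ and $g\in W_b^{b'}$, where the overall source and target each have at most one vacancy. Up to exchanging $f$ and $g$, there are two cases.

*Case 1: $b=b'=2$.* Then $a,a'\ge1$. Whenever there are $L-1$ strands, double the first strand of $f$, say strand $k$. Then $\langle f\rangle=y[\tilde f]y'$ for a bracket $[\tilde f]$, with $y\in\{1,x_{1k}\}$ and $y'\in\{1,x_{k1}\}$. By (4.6), the two products are $y[\tilde f][g]y'$ and $y[g][\tilde f]y'$, with the same two-strand bracket $[g]$ disjoint from $[\tilde f]$. They agree by (R2).

*Case 2: $f\in W_1^2$ and $g\in W_2^1$.* Applying $g$ first creates two vacancies, so that product is zero. The other product contains a factor $[sg]_l[fr]_k$ with $|k-l|\ge2$. By (R2) and (4.5),

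$$[sg]_l[fr]_k=[fr]_k\,[p]_k[p]_l\,[sg]_l=0.$$

So $\Theta$ extends to a homomorphism $\mathcal D_L\to\mathcal M$. Its corner at the full pattern is a homomorphism $\theta:\mathcal K_L\to\bar{\mathcal B}$ with $\theta(f_i)=[f]_i$ for every generator $f_i$. Therefore $\theta\Psi$ is the quotient map $\mathcal B\to\bar{\mathcal B}$, and $\ker\Psi\subset\mathcal J$. ∎

## 5 The algebra of $A_2$ webs

In this section $n=3$.

### 5.1 Proof of Theorem 1.3(a)

The twelve basis webs of $\mathcal K_2$ are four identities, $I^\pm$, $H^\pm$ and four cup-caps. The square relation expresses the two sign-preserving cup-caps as $H^\mp H^\pm-\mathrm{id}$. Multiplying them by $H^\pm$ gives $\pm[2]$ times the other two. The three-strand generators of Theorem 1.1 are $X^\pm$. This proves both generation statements.

If $[2]$ is not invertible, pass to a residue field in which $[2]=0$, so that $[3]=-1$. There every closed web with a vertex evaluates to zero. This follows by induction: a connected closed web with two or four vertices contains a digon, and resolving a square in a larger one leaves vertices.

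Let $w$ be a cup-cap changing the first two signs, tensored with $L-2$ oriented strands, and let $w^\dagger$ be its reflection. Every product of the webs (1.1) with the same source and target as $w$ has a vertex. So the closure of its product with $w^\dagger$ is zero. The closure of $w^\dagger w$ is $[3]^L\neq0$. Hence $w$ is not in the subalgebra generated by (1.1). ∎

### 5.2 Explicit relations

Let $[2]$ be invertible. Take $s$ to be the sum of the two splits, and $r$ the sum of the two merges, scaled so that $rs=1$. Put $s'=\cap_2s_1\in W_2^1$ and $r'=r_1\cup_2\in W_1^2$. For $f\in\mathcal K_3$, define its two rotations $f',f''\in\mathcal K_3$ by $f_1\cup_3=f'_2\cup_1$ and $\cap_3f_1=\cap_1f''_2$.

**Theorem 5.1.** *For $L\ge4$, the algebra $\mathcal K_L$ is presented by symbols $[g]_i$ and $[f]_i$, linear in $g\in\mathcal K_2$ and $f\in\mathcal K_3$, with the following relations:*

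- *the unit and multiplication tables of $\mathcal K_2$ and $\mathcal K_3$, which have $12$ and $130$ basis webs;*
- *$[g\otimes1]_i=[g]_i$ and $[1\otimes g]_i=[g]_{i+1}$;*
- *the commutation relations (R2);*
- *the three families*

$$[f]_i[e]_{i+2}[e]_{i+1}=[f']_{i+1}[e]_i[e]_{i+1},\qquad[e]_{i+1}[e]_{i+2}[f]_i=[e]_{i+1}[e]_i[f'']_{i+1}, \tag{5.1}$$

$$[p]_i[p]_{i+2}=[s\otimes s']_i\,[e]_{i+2}\,[r\otimes r']_i, \tag{5.2}$$

$$[g]_i[r\otimes s]_{i+1}=[r\otimes s]_{i+1}[s_2gr_2]_i,\qquad[g]_{i+2}[s\otimes r]_i=[s\otimes r]_i[s_1gr_1]_{i+1}. \tag{5.3}$$

*Proof.* These relations hold by the zigzag identities and $rs=1$. By Theorem 1.2 it suffices to treat $L=4$. We repeat Section 4 for the algebra $\mathcal B$ now presented, supplying each step that used four strands.

Let $\mathcal Q=[\mathcal K_3]_1$. By (5.1), $\mathcal Q[e]_3[e]_2=[\mathcal K_3]_2[e]_1[e]_2$, so this is a left ideal. Multiplying on the right by $[e]_3$ shows that $\mathcal Q[e]_3$ is one too. Symmetrically, $[e]_3\mathcal Q$ is a right ideal. Lemma 4.4 with $m=2$ now shows that $\Psi$ is injective on $\mathcal J$.

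In Section 4.3, the identities (4.5) and (4.6) follow from (5.2) and (5.3). For $m\le3$, statement (4.4) follows from (2.6), except for $W_0^3W_3^0$. By folding, each element of $W_0^3$ has the form $y_2\cup=(yr)_2s_2\cup$ with $y\in W_1^2$, and dually for $W_3^0$. So $W_0^3W_3^0\subset\mathcal K_3(s_2er_2)\mathcal K_3$. By (5.3),

$$[s_2er_2]_1=[s\otimes r]_2[e]_1[r\otimes s]_2\in\mathcal J.$$

This handles the first three strands, and the mirror argument handles the last three.

The only lift still missing is $\langle f\rangle$ for $f\in\mathcal K_3$ acting on all $L-1=3$ strands. We need a homomorphism that extends the lifts of both copies of $\mathcal K_2$ and kills everything factoring through at most two strands.

The two lifts of $\mathcal K_2$ kill $I^\pm$ and the cup-caps, by (4.4). They agree on the sign projections of the middle strand, as one sees by doubling that strand. By (4.6) and (R2), each commutes with the sign projections of the remaining strand. We thus have orthogonal idempotents indexed by $\{\pm\}^3$, and mutually inverse elements $H^\pm$ for each exchange of adjacent opposite signs.

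The graph of these exchanges is a forest with components of sizes $1,3,3,1$. The universal algebra with these relations is therefore spanned by $20$ elements. It maps onto the quotient of $\mathcal K_3$ by the morphisms factoring through at most two strands. By the proof of Proposition 2.1, that quotient is free of rank $1+9+9+1=20$. The two algebras coincide, which gives the required homomorphism. Step 3 now applies unchanged. ∎

### 5.3 Proof of Theorem 1.3(b)

The relations (R1) and (R2) involve at most five positions. For the lower bounds, extend scalars to $\Bbbk[z^{\pm1}]$, which preserves presentations. Two-strand generators preserve the number of plus signs, whereas $X^\pm$ changes it by $\pm3$.

*Three consecutive strands do not suffice.* Substitute $z^{\pm1}X_1^\pm$ for $X_1^\pm$, and fix the other generators. This respects all relations on three consecutive strands and all commutations. But for $L\ge4$, sliding expresses $X_1^+$ through $X_2^+$ and two-strand generators. The substitution violates that relation.

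*Four positions do not suffice.* Let $L\ge5$. For a sign string $S$ of length $L-3$, put $\zeta(S)=z$ if $S$ begins with $+$, and $\zeta(S)=1$ otherwise. Fix the two-strand generators. Multiply each block of $X_i^\pm$ by $\zeta(S)^{\pm1}$, where $S$ is the string of signs outside its support, and call the result $\widetilde X_i^\pm$.

A relation supported on at most four positions either contains no $X_i^\pm$, or lies within four consecutive strands. In the first case the substitution respects it trivially. In the second case, write a sign string as $S'S''S'''$, where $S''$ sits on those four strands. Consider the diagonal element whose value on this string is

- $\zeta(S',+,S''')$, if $S''$ has four plus signs;
- $\zeta(S',-,S''')$, if $S''$ has three plus signs;
- $1$, otherwise.

On the generators within the four strands, the substitution is conjugation by this element. Indeed, $X^+$ takes the number of plus signs in $S''$ from $1$ to $4$ if the remaining strand has sign $+$, and from $0$ to $3$ if it has sign $-$. So the relation is respected again.

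However, $X_1^+H_4^+=H_4^+X_1^+\neq0$, and $H_4^+$ changes the first sign outside the support of $X_1^+$. Hence $\widetilde X_1^+H_4^+$ and $H_4^+\widetilde X_1^+$ differ by a factor $z^{\pm1}$. This commutation relation is therefore not a consequence of the relations on four positions. ∎

## Appendix A. Proof of (U4)

Monomial bases of the kind below are well known; see [DD]. We include the argument to record which relations it uses.

Put $C^{(t)}=T_2F_1^{(t)}T_2^{-1}$. The products $F_1^{(c)}C^{(t)}F_2^{(d)}$ form an $R$-basis of $U^-(\mathfrak{sl}_3)$ [Lu, §42.1]. By (2.3), for $a\ge b$ the monomial $F_1^{(c)}F_2^{(a)}F_1^{(b)}$ is a unit times $F_1^{(c)}C^{(b)}F_2^{(a-b)}$, plus terms with a smaller power of $C$. So these monomials also form a basis.

Let $\mathcal N_m$ be generated by $F_1^*,\dots,F_m^*$, subject to the relations of $U^-$ involving at most two indices. Consider

$$\sum_{a_1,\dots,a_m}\mathcal N_{m-1}\,F_m^{(a_m)}\cdots F_1^{(a_1)}.$$

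This is stable under right multiplication by $F_1^*$. For $i\ge2$, commute a new factor $F_i^*$ leftwards until it forms $F_i^*F_{i-1}^*F_i^*$. Rewrite this as a combination of terms $F_{i-1}^*F_i^*F_{i-1}^*$, and commute the first factor into $\mathcal N_{m-1}$. So the sum is all of $\mathcal N_m$, which gives the spanning assertion of (U4).

If $a_i<a_{i-1}$, expand $F_i^{(a_i)}F_{i-1}^{(a_{i-1})}$ in the same basis and absorb the first factor. This lowers $\sum a_j$. Hence the terms with $a_m\ge\dots\ge a_1$ suffice. They correspond to multisets of the roots $\alpha_i+\dots+\alpha_m$, with multiplicities $a_i-a_{i-1}$, where $a_0=0$.

By induction, each homogeneous part of $\mathcal N_m$ is spanned by as many elements as there are Kostant partitions of its degree. It maps onto the corresponding part of $U^-$, which is free of that rank. Thus $\mathcal N_m=U^-$. ∎
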